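# Cache-Oblivious Sorting and Selection without a Tall Cache

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cache-oblivious algorithm has to run without knowing the memory size $M$ and the block size $B$. Frigo, Leiserson, Prokop and Ramachandran [FOCS 1999] showed that it can still sort with optimal I/O cost if the cache is tall. Brodal and Fagerberg [STOC 2003] showed that some assumption of this kind is necessary. We determine what is possible on all caches simultaneously. Let $\beta(M)$ be any guess of the block size such that $\beta(M)$ and $M/\beta(M)$ are nondecreasing. Our deterministic algorithm *squeezesort* sorts $N\ge M$ elements with
$$O\Bigl(\frac{N}{\min\{B,\beta(M)\}}\Bigl(1+\log_{M/\beta(M)}\frac NM\Bigr)\Bigr)$$
I/Os on every cache that holds at least a constant number of blocks. Conversely, for every comparison sort, even a randomized one, some $\beta$ makes squeezesort as good up to a constant factor on all such caches with $M\le\sqrt N$. Both results extend to multiple selection. They yield a necessary and sufficient condition that replaces the tall-cache assumption. They also answer a question of Brodal and Wild [SWAT 2024]: multiple selection can be solved optimally on all caches if and only if the query-rank entropy per element is bounded. We answer a second of their questions by showing that no cache-oblivious algorithm for *online* multiple selection is optimal, even on tall caches. The best competitive ratio is $\Theta(\lg\lg N/\lg\lg\lg N)$.

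## 1 Introduction

We characterize, up to constant factors, the I/O costs that one comparison-based algorithm for sorting or multiple selection can have on all caches at once. An instance of multiple selection consists of $N$ unsorted elements and ranks $1\le r_1<\dots<r_q\le N$, and asks for the elements of these ranks in increasing order. Sorting is the case $q=N$.

Single selection has an algorithm that is optimal on every cache [5]. Sorting has none [7], and the optimal algorithms for sorting and multiple selection [6, 8, 9, 12] assume a *tall cache*, $M\ge B^{1+\varepsilon}$. Brodal and Wild [9] asked where between selection and sorting this assumption becomes necessary, and whether their bounds can be achieved when queries arrive online. Behind the first question lies a more basic one. If no algorithm is best on every cache, which compromises are possible?

The answer is that an algorithm never needs to know $M$, but it has to commit to one block size $\beta(M)$ for each $M$. It then pays what multiway mergesort pays when it is tuned to $M$ and $\beta(M)$ and the true block size is $B$. All monotone commitments can be realized, and nothing better is possible.

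### 1.1 Model of computation and previous work

We use the cache-oblivious model [12]. A *cache* $(M,B)$ holds $M$ elements in blocks of $B$, starts empty, and is managed by optimal offline paging. Both parameters are powers of two, and $M\ge2B$. Our upper bounds assume $M\ge c_0B$ for an absolute constant $c_0$, also a power of two.

In the lower bounds, an algorithm can compare the elements in two memory locations or copy an element from one location to another. Both locations must be in the cache, registers count as locations, and all other computation is free. The algorithm may be randomized but must always be correct. Offline algorithms may depend arbitrarily on $N$ and the query ranks. We write $Q(M,B)$ for the expected number of I/Os on a uniformly random order of $N\ge 2$ distinct elements. For fixed query ranks, $\mathrm{Opt}(M,B)$ is the least $Q(M,B)$ of any algorithm, including those tuned to this cache.

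Let $r_0=0$, $r_{q+1}=N+1$ and $\Delta_i=r_i-r_{i-1}$. The elements with ranks in $(r_{i-1},r_i]$ form the $i$th *gap*, and we call $\Delta_i$ its size. With $\lg^+x=\max\{0,\lg x\}$, define
$$\mathcal B=\sum_{i=1}^{q+1}\Delta_i\lg\frac N{\Delta_i},\qquad \mathcal B_M=\sum_{i=1}^{q+1}\Delta_i\lg^+\frac N{M\Delta_i},\qquad H=\frac{\mathcal B}N .$$
The *query-rank entropy* $\mathcal B$ determines the comparison complexity $\Theta(\mathcal B+N)$ [11]. For sorting, $\mathcal B_M=(N+1)\lg^+(N/M)$ and $H\ge\lg N$. Table 1 lists the known I/O bounds.

| Reference | I/Os, up to constants | Oblivious | Assumption |
|---|---|---|---|
| ***Sorting*** | | | |
| Aggarwal & Vitter [2] | $\frac NB(1+\log_{M/B}\frac NM)$ | no | |
| Binary mergesort | $\frac NB(1+\lg\frac NM)$ | yes | |
| Funnelsort [6, 12] | $\frac NB(1+\log_MN)$ | yes | tall cache |
| ***Multiple selection*** | | | |
| Dobkin & Munro [11] | $(N+\mathcal B)/B$ | yes | |
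| Hu et al. [13] | $\frac NB(1+\log^+_{M/B}\frac qB)$ | no | |
| Barbay et al. [3] | $(N+\mathcal B/\lg M)/B$ | no | tall cache |
| Brodal & Wild [8, 9] | $(N+\mathcal B/\lg M)/B$ | yes | tall cache |
| *This paper* | $\bigl(N+\mathcal B_M/\lg\frac M{\beta(M)}\bigr)/\min\{B,\beta(M)\}$ | yes | |

*Table 1. Upper bounds for $N\ge M$.*

The closest earlier work is that of Brodal and Fagerberg [7]. They proved an inequality between the worst-case costs of a sorting algorithm for two block sizes and one memory size. It shows that weakening the tall-cache assumption forces an overhead on caches with small blocks, and that funnelsort and binary mergesort attain this trade-off. Silvestri [16] proved a related impossibility result for matrix transposition. To our knowledge, it was open whether further obstructions appear when all caches are considered together. Our algorithm shows that for $M\le\sqrt N$ there are none.

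Answering queries online is known as deferred data structuring [14]. Barbay et al. [3] treated online multiple selection with known $M$ and $B$.

### 1.2 Results

A *profile* is a function $\beta$ on $\{2,4,8,\dots\}$ with $1\le\beta(M)\le M/2$ such that both $\beta(M)$ and the *fan-in* $k(M)=M/\beta(M)$ are nondecreasing. Let
$$\mathrm{Cost}_\beta(M,B)=\frac1{\min\{B,\beta(M)\}}\Bigl(N+\frac{\mathcal B_M}{\lg k(M)}\Bigr).$$
The choice $k(M)=2$ gives the bound of binary mergesort, and $k(M)=M^{\Theta(1)}$ gives those of funnelsort and funnelselect. A profile is passed to the algorithm as a table of $O(\lg N)$ integers. The constants in the next two theorems are absolute.

**Theorem 1.** *For every profile $\beta$, a deterministic cache-oblivious algorithm solves multiple selection in $O(\mathcal B+N)$ time and with $O(1+\mathrm{Cost}_\beta(M,B))$ I/Os in the worst case, on every cache with $M\ge c_0B$.*

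**Theorem 2.** *For every algorithm, every $N$ and every set of query ranks, there is a profile $\beta$ such that $Q(M,B)=\Omega(\mathrm{Cost}_\beta(M,B))$ on every cache with $M\le2^{H/2}$. For sorting, this includes all caches with $M\le\sqrt N$.*

The following corollaries concern all caches with $M\ge c_0B$, with no upper limit on $M$. The first gives the complexity when the cache is known.

**Corollary 3.** $\mathrm{Opt}(M,B)=\Theta\bigl(1+\frac NB+\frac{\mathcal B_M}{B\lg(M/B)}\bigr)$.

**Corollary 4.** *A set $\mathcal C$ of caches admits a cache-oblivious sorting algorithm with $O(\mathrm{Opt})$ I/Os on all its members if and only if, for some $\varepsilon>0$,*
$$\frac{\max\{M_1,M_2\}}{B_2}\ge\Bigl(\frac{M_1}{B_1}\Bigr)^{\varepsilon}\quad\text{for all }(M_1,B_1),(M_2,B_2)\in\mathcal C .$$
*In that case $\mathcal C$ also admits an optimal algorithm for multiple selection.*

If $\mathcal C$ contains all caches with $B=1$, this is the tall-cache assumption. But the condition also holds, for example, for the set of caches with $\lg M\le M/B\le\lg^{10}M$.

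**Corollary 5.** *For every $N$ and every set of query ranks, the least value of $\sup_{M,B}Q(M,B)/\mathrm{Opt}(M,B)$ over all algorithms is $\Theta(1+H/\lg(2+H))$.*

So multiple selection needs an assumption on the cache exactly when $H$ is unbounded. For sorting, the price of obliviousness is $\Theta(\lg N/\lg\lg N)$, whereas binary mergesort loses a factor $\Theta(\lg N)$.

**Theorem 6.** *On tall caches, the best competitive ratio of a cache-oblivious algorithm for online multiple selection is $\Theta(\lg\lg N/\lg\lg\lg N)$. Here the ratio is taken against $\mathrm{Opt}(M,B)$, and $O(\lg\lg N)$ additional I/Os per query are allowed.*

The main work is the sorting case of Theorem 1. Suppose that $k$ does not grow with $M$. A $k$-way merge can lose a factor $B$ on a cache with fewer than $k$ blocks, while we may lose only a factor $k$. Buffering repairs this for one value of $M$ at the cost of an extra pass. Doing so for every $M$ multiplies the number of passes by the number of scales. Squeezesort instead lets each pass make progress at many scales at once (Figure 1).

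```
x1 x2 x3 x4  →  x1 x2 x3 y1  →  x1 x2 y1 x3  →  x1 y1 x2 y2  →
y1 x1 y2 x2  →  y1 y2 x1 y3  →  y1 y2 y3 x1  →  y1 y2 y3 y4
```

*Figure 1. The idea, for an idealized input. The base-$k$ address of an element changes from its input position $x$ to its rank $y$. Comparisons produce new digits at the low end. Otherwise a pass only swaps neighboring digits, so it is nearly sequential at every scale.*

Geometrically, we store the points (position, rank) in a Z-order whose rectangles are gradually squeezed from tall and narrow to short and wide. As the ranks are unknown, the rectangles of each scale are computed from those of the next smaller scale. This pipelining is in the spirit of Cole's parallel mergesort [10], and ordering blocks by their minima is familiar from Greed Sort [15]. The lower bound rests on a version of the Brodal–Fagerberg inequality for randomized multiple selection, which we prove by an encoding argument.

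## 2 Preliminaries

We break ties by input position, so all elements are distinct. We use three known facts.

**Lemma 7** (Blum et al. [5], Bleich and Overton [4]; see [9]). *Given $q$ weighted numbers and a target $W$, one can find the least of these numbers $D$ such that the numbers $\le D$ have total weight $\ge W$, cache-obliviously in $O(q)$ time and $O(1+q/B)$ I/Os. No tall cache is needed.*

**Lemma 8** (folklore). *When a correct algorithm reports the element of a given rank, its comparisons relate that element to every other element by transitivity. In particular, they determine the gap of every element.*

Indeed, an element that is unrelated to some other element has different ranks in two linear extensions. The third fact is used only for the online algorithm.

**Lemma 9** (Brodal and Wild [8, Lemma 3]). *Let $M\ge B^{1+\varepsilon}$ and $d=\max\{2,1+2/\varepsilon\}$. Then $N\ge K^d$ elements can be distributed around $K-1$ given sorted pivots, cache-obliviously, with $O(K+\frac NB(1+\log_MK))$ I/Os and $O(N)$ working space.*

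**Remark (Fitting in the cache).** Since $M\ge c_0B$, a computation that touches $O(1)$ contiguous regions of total size $W\le M/2$ costs $O(1+W/B)$ I/Os. We say that it *fits*. Recursive calls allocate their memory on a stack.

## 3 Squeezesort

Pad the input so that $N=2^n\ge2$. Every element carries its input position. Let $\lambda(m)=\lg k(2^m)$ for $m\ge1$, and $\lambda(0)=1$. The conditions on a profile give $\lambda(m)\le\lambda(m+1)\le\lambda(m)+1$.

**The schedule.** The algorithm maintains *layers* $0,\dots,L$. Put $\ell_0=0$, and for $i\ge1$ let
$$\kappa_i=\lceil\lambda(\ell_{i-1})/200\rceil,\qquad \ell_i=\ell_{i-1}+22\kappa_i .$$
The top layer $L$ is the first with $\ell_L\ge n$. The *capacity* of layer $i$ is $Z_i=2^{\ell_i}$, and we set $Z_{-1}=1$.

For $i\ge1$, let $w_i$ be the power of two in $[\kappa_i,4\kappa_i)$ whose exponent has the parity of $i$. For a *time* $u\in\{0,\dots,n\}$, let $\psi_i(u)=2w_i\lfloor(u+w_i)/(2w_i)\rfloor$, which is $u$ rounded to a multiple of $2w_i$. Define
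$$j_i(u)=\max\bigl\{0,\min\{\psi_i(u)-\ell_i/2,\;n-\ell_i\}\bigr\},\qquad h_i(u)=\min\{n,\ \ell_i+j_i(u)\},$$
and $h_0(u)=0$. An *$i$-slab* at time $u$ is the set of elements whose input positions lie in one aligned interval of length $2^{h_i(u)}$.

*Step* $u$ leads from time $u-1$ to time $u$. Layer $i$ *moves* in this step if $h_i(u)>h_i(u-1)$, and otherwise it *rests*. Lemma 10 shows that the slabs of different layers are nested, that layers $0$ and $L$ always rest, and that adjacent layers never move together.

**Cells.** Each layer partitions the elements into nonempty *cells*, subject to two invariants.

- **(I1)** A cell of layer $i$ is the intersection of an $i$-slab with an interval of keys. For $i\ge1$ it is a union of cells of layer $i-1$, its *children*.
- **(I2)** A cell of layer $i$ has at most $Z_i$ elements.

The array stores the elements in the depth-first order of this tree, with children ordered first by slab and then by key. Thus each cell is a subarray. The tree is represented by one *tag* per array entry, the highest layer in which a cell begins there. A sentinel ends the array.

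At time $0$ the cells are the slabs, and the array is in input order. At time $n$ each layer $i\ge1$ has one slab, so the cells of layer $1$ are in sorted order. They have constant size, and we finish by sorting each of them.

**The effect of a step.** Consider a moving layer $i$, an old cell $P$ of layer $i+1$, and a new $i$-slab $X$ that meets $P$. List the old cells of layer $i-1$ in $P\cap X$ by increasing minimum. Divide the list greedily into *groups*, closing a group as soon as it has at least $Z_i/4$ elements. For each group but the first, with smallest key $z$, we make the *cut* $(i,X,z)$. It separates the keys $<z$ from the keys $\ge z$. These cuts divide $P\cap X$ into *pieces*.

The *precells* of a moving layer are its pieces, and those of a resting layer are its old cells. Two elements belong to the same new cell of layer $i$ if they share a precell in every layer $\ge i$. So a cut also splits the cells that it crosses in lower layers.

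**The order of the work.** If no layer $\ge i$ moves in a step, then that step acts independently within each cell of layer $i$. Algorithm 1 uses this to finish as many steps as possible in one cell before turning to the next. A call Sweep$(C,i,a,b)$ performs steps $a,\dots,b$ in the cell $C$ of layer $i$, provided that no layer $\ge i$ moves in them. The range may be empty. The call returns the end address of $C$, so that its caller can enumerate children by reading one tag per child.

```
Algorithm 1: Squeezesort
  Sweep(all elements, L, 1, n)
  sort each cell of layer 1

Sweep(C, i, a, b)
  if i = 0 then return
  loop
    u ← first step in [a, b] in which layer i−1 moves, or b+1 if none
    for each child D of C do Sweep(D, i−1, a, u−1)
    if u = b+1 then return
    Plan(C, i);  Emit(C, i, +∞)                  // step u inside C
    a ← u+1
```

**Carrying out a step.** Let $P$ be an old cell of a resting layer $i\ge1$. Its *parts* are its descendants in the next resting layer below, which is $i-1$ or $i-2$. The *record* of $P$ holds $i$, $\min P$ and $\max P$. For each new $(i-1)$-slab $X$ that meets $P$, in order of position, it also holds:

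- the sorted list of the cuts made for $P$ and $X$, which is empty if layer $i-1$ rests;
- pointers to the parts in $X$, arranged in *queues*. There is one nonempty queue for each slab of the parts' layer that meets $P\cap X$. The queues are ordered by position, and each queue is ordered by key.

The record of a cell of layer $0$ holds its element. A cell with only one part has no cuts and gets no record. A pointer to such a cell points to the record that represents its part.

Plan$(P,i)$ parses the subarray of $P$ from left to right. It calls itself on the parts, collects their pointers on the stack, and then appends the record of $P$ to a scratch area. All steps reuse the same scratch area from its beginning.

Emit$(P,i,z)$ in Algorithm 2 outputs those elements of $P$ below $z$ that have not been output yet. The output overwrites the subarray of $C$ from left to right. The tag of an output element is the largest $s$ for which open$(s)$ was called since the previous output, except that the first entry of $C$ keeps its tag. For a cell without a record, Emit calls open$(i)$ and forwards the call to the only part.

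```
Algorithm 2: Emit(P, i, z)
  open(i)
  if i = 0 then output the element of P and return
  for each slab X in the record of P do
    remove all cuts ≤ z from the cut list of X
    for y ← each removed cut < z in increasing order, and finally z, do
      if layer i−1 moves then open(i−1)
      for each queue of X do
        while the queue has a head G with min G < y do
          Emit(G, layer of the parts, y)
          if max G < y then remove G from the queue else break
```

## 4 Analysis

We first check the schedule, then bound the size and number of cells, and finally count I/Os. Let $T_i\le n$ be the number of steps in which some layer $\ge i$ moves.

**Lemma 10.** *For $1\le i\le L$ the following hold.*

1. *$j_i(u)$ is nondecreasing in $u$, $j_i(0)=0$, and $h_i(n)=n$.*
2. *$h_{i-1}(u)\le h_i(u)$. If $i\ge2$ and $j_i(u)>0$, then $j_{i-1}(u)\ge j_i(u)+3$.*
3. *Layer $i$ moves in step $u$ if and only if $i<L$, $u$ is an odd multiple of $w_i$, and $\ell_i/2-w_i<u<n-\ell_i/2+w_i$. Adjacent layers never move together.*
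4. *$T_i\le1+(n-\ell_{i-1})/\kappa_i$.*

*Proof.* We have $\psi_i(0)=0$ and $|\psi_i(u)-u|\le w_i<\ell_i/2$, which gives (1).

For $i\ge2$ we have $|\psi_i-\psi_{i-1}|\le w_i+w_{i-1}\le8\kappa_i$, while $\ell_i/2-\ell_{i-1}/2=11\kappa_i$. So both $\psi_i-\ell_i/2$ and $n-\ell_i$ drop by at least $3$ from one layer to the next. Also $h_i=\min\{n,\max\{\ell_i,\psi_i+\ell_i/2\}\}$ does not drop. This is (2).

The function $\psi_i$ changes exactly at the odd multiples $u$ of $w_i$, from $u-w_i$ to $u+w_i$. The other conditions in (3) say that this change survives the truncation to $[0,n-\ell_i]$. Since $w_i$ and $w_{i+1}$ are different powers of two, they have no common odd multiple.

Finally, let a layer $s\ge i$ move in step $u$. Then $u$ is a multiple of the least power of two that is $\ge\kappa_i$. As $\ell_s/2-w_s\ge\ell_{i-1}/2$, we also have $\ell_{i-1}/2<u<n-\ell_{i-1}/2$. This gives (4). ∎

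Call a cut $(s,Y,z)$ *relevant* to an $i$-slab $X$ at time $u$ if it was made by that time, $s\ge i$, and $Y\supseteq X$.

**Lemma 11.** *Every step preserves (I1) and (I2). For $i\ge1$, an $i$-slab at time $u$ has at most $10\cdot2^{j_i(u)}$ relevant cuts and at most $11\cdot2^{j_i(u)}$ cells of layer $i$. Hence every layer $i$ has $O(\lceil N/Z_i\rceil)$ cells.*

*Proof.* Each precell is a slab intersected with a key interval, and slabs are nested. This gives (I1).

For (I2) it suffices to bound a piece of a moving layer $i$. Its own group has fewer than $Z_i/4+Z_{i-1}\le Z_i/2$ elements, and later groups contribute nothing. A cell of an earlier group contributes only if it has elements on both sides of the lower cut of the piece. For $i=1$ this is impossible. For $i\ge2$, each $(i-1)$-slab has at most one such cell by (I1). By Lemma 10(2), these cells contain at most
$$2^{h_i(u)-h_{i-1}(u)}Z_{i-1}=2^{j_i(u)-j_{i-1}(u)}Z_i\le Z_i/8$$
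elements. So (I2) holds.

When layer $s$ moves in step $v$, the closed groups in a slab $Y$ are disjoint. Thus $Y$ receives at most $4|Y|/Z_s=4\cdot2^{j_s(v)}$ cuts. Each move increases $j_s$. Layer $s$ therefore contributes at most $8\cdot2^{j_s(u)}$ cuts relevant to $X$, and none if $j_s(u)=0$. By Lemma 10(2), the sum over $s\ge i$ is at most $10\cdot2^{j_i(u)}$.

It remains to show that any two cells of layer $i$ in one slab $X$ are separated by a relevant cut. This is vacuous at time $0$. After a step, the two cells lie in different precells of some layer $s\ge i$, within one $s$-slab $Y\supseteq X$. If layer $s$ rests, we apply induction to $Y$. If it moves, the two pieces are either separated by a new cut on $Y$, or they come from different old cells in one slab of the resting layer $s+1$. In the latter case we apply induction to that slab. ∎

Let $F_i=Z_i/Z_{i-2}$ for $i\ge1$. The *own work* of a call excludes its recursive calls.

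**Lemma 12.** *Plan and Emit carry out a step correctly. The records of an old cell $P$ and its descendants occupy $O(|P|)$ contiguous words. Over the whole array, one step makes $O(\lceil N/Z_i\rceil)$ calls in a resting layer $i$. For $i\ge1$ their total own work is $O(F_iN/Z_{i-2})$.*

*Proof.* A record has size linear in its number of parts. Every record above layer $0$ has at least two parts, and records are written in postorder. This gives the space bound.

Successive Emit calls for a cell have strictly increasing thresholds, as one sees from the top layer downwards. The parts in one queue have disjoint key ranges. By induction from layer $0$ upwards, Emit$(P,i,z)$ therefore outputs exactly the remaining elements of $P$ below $z$.

Suppose this output is a new cell $C'$, as it is for the first call on $C$. If layer $i-1$ moves, the iterations over $X$ and $y$ output the intersections of $C'$ with the pieces. The nonempty ones are the new children of $C'$. Within one iteration, the recursive calls output the intersections with the parts. If layer $i-1$ rests, only this second subdivision occurs. So the nonempty outputs are exactly the new cells, ordered by slab and then by key. Opening a cell that stays empty does no harm, since the next element output begins a cell of that layer anyway. Hence the tags are correct.

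Plan is called at most once per old cell, and so is Emit in layer $0$. For $i\ge1$, every Emit call for $P$ but the last has a threshold in $(\min P,\max P]$. That threshold is the key of a cut relevant to the slab of $P$. These ranges are disjoint within a slab, so Lemma 11 bounds the number of calls.

A record has at most $F_i$ queues. If its parts are in a layer $s\ge1$, this holds because $2^{h_i-h_s}\le Z_i/Z_s$. If $s=0$, it holds because $|P|\le Z_i=F_i$. Plan can thus build the queues, merge them by minima and find the cuts naively, in $O(F_i)$ time per part. Emit spends $O(F_i)$ time per call and per cut, and $O(1)$ per recursive call. Each of these counts is $O(N/Z_{i-2})$. ∎

**Theorem 13.** *Squeezesort sorts in $O(N\lg N)$ time and $O(N)$ space. On every cache with $M\ge c_0B$ it uses $O(1+N\sigma(N))$ I/Os, where*
$$\sigma(z)=\frac1{\min\{B,\beta(M)\}}\Bigl(1+\frac{\lg^+(z/M)}{\lg k(M)}\Bigr).$$

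*Proof.* Correctness and space follow from the preceding lemmas. Since $F_i\le2^{44\kappa_i}$ and $\kappa_i\le1+\lambda(\ell_i)/200$,
$$\frac{F_i}{Z_{i-2}}=\frac{F_i^2}{Z_i}=O\bigl(2^{\lambda(\ell_i)/2-\ell_i}\bigr).\tag{1}$$
As $\lambda(\ell_i)\le\ell_i$, these terms sum to $O(1)$, and each step takes $O(N)$ time by Lemma 12.

The $T_i$ steps in which a layer $\ge i$ moves divide the other steps into $T_i+1$ ranges. Sweep is called in layer $i$ once per range and cell, so $O((1+T_i)\lceil N/Z_i\rceil)$ times. By Lemma 10(3), the next move is found in constant time. The own work of Sweep is thus $O(1)$ per call when each loop iteration is charged to a child. The total time is $O(N\lg N)$.

Now fix a cache and let $m=\lg M$. Consider a call of Sweep, Plan or Emit in layer $i$, including its descendants. Apart from $O(1)$ variables, it touches a segment of the array, a segment of the scratch area, the top of the stack, and a prefix of the table of the values $\ell_s,w_s$. All of these have size $O(Z_i)$. Hence there is a constant $c_1$ such that the call fits if $c_1Z_i\le M$.

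If $M<c_1Z_1$, then $M=O(1)$ and the time bound implies the claim. Otherwise, let $p\ge1$ be the highest layer with $c_1Z_p\le M$. If $p=L$, the whole computation fits. So assume $p<L$. For $i>p$ we have $\ell_i\ge m-O(1)$, and thus $\lambda(\ell_i)\le\lambda(m)+\ell_i-m+O(1)$. By (1),
$$\frac1{Z_p}\le\frac1{Z_{p-1}}\le\sum_{i>p}\frac{F_i}{Z_{i-2}}=O\bigl(2^{\lambda(m)/2-m}\bigr)=O\Bigl(\frac1{\beta(M)}\Bigr).\tag{2}$$

The $O((1+T_p)N/Z_p)$ Sweep calls in layer $p$ fit, and cost $O(1+Z_p/B)$ I/Os each. The own work of all higher Sweep calls is $O((1+T_p)N/Z_p)$, and we charge $O(1)$ I/Os per operation.

Only $T_p$ steps are executed outside the Sweep calls of layer $p$. In such a step, let $s\in\{p-1,p\}$ be the highest resting layer $\le p$. Its $O(N/Z_s)$ calls of Plan and Emit fit, and cost $O(1+Z_s/B)$ I/Os each. The own work in higher layers is $O(N/\beta(M))$ by Lemma 12 and (2). The final sorting of layer $1$ costs a scan. In total we get
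$$O\bigl((1+T_p)\,(N/B+N/\beta(M))\bigr)\text{ I/Os.}$$

It remains to bound $T_p$. From $\lambda(\ell_p)\le\lambda(\ell_{p-1})+22\kappa_p$ we get $\kappa_{p+1}\le2\kappa_p$. Hence $m\le\ell_{p+1}+O(1)=\ell_{p-1}+O(\kappa_p)$, and so $\lambda(m)\le\lambda(\ell_{p-1})+O(\kappa_p)=O(\kappa_p)$. Lemma 10(4) now gives $T_p=O(1+\max\{0,n-m\}/\lambda(m))$. ∎

## 5 Multiple selection

We reduce multiple selection to scanning and to sorting short batches. Note that $\sigma(az)\le\sigma(z)+\lg a/\min\{B,\beta(M)\}$ for $a\ge1$.

Dividing $N'\ge z$ elements into consecutive batches of $z$ and sorting each batch costs $O(1+N'\sigma(z))$ I/Os. Indeed, if $z$ is below a small constant fraction of $M$, the shared working area stays in the cache. Otherwise $z=\Omega(B)$, which absorbs the additive constant of Theorem 13.

Within the same bound we can *filter* by a sorted list of $O(z)$ disjoint key intervals. This means keeping the elements inside the intervals and counting the discarded elements below each interval. To do so, we merge each sorted batch with the list.

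The next lemma is a batched form of the median-of-medians algorithm [5]. For a known cache, its bound is that of Hu et al. [13].

**Lemma 14.** *Any $q$ ranks can be selected in $O(N\lg(2q))$ time and $O(1+N\sigma(q))$ I/Os.*

*Proof.* Let $z=256q$. If $N\le z$, we sort. Otherwise we sort $b=\lceil N/z\rceil\le2N/z$ batches and sample every eighth element of each. The sample of rank $t$ has input rank in $[8t,8t+7b]$.

A query $r$ is therefore bracketed by the samples of ranks $\lfloor(r-7b)/8\rfloor$ and $\lceil r/8\rceil$, where ranks out of range stand for $\mp\infty$. All input ranks in this bracket are within $7b+7$ of $r$. Together the brackets contain at most $q(14b+15)\le29qb\le N/4$ elements.

Two recursive calls on the sample find all lower and all upper ends. We merge overlapping brackets, filter, adjust the query ranks, and recurse on the surviving elements. Each of the three calls has at most $q$ distinct queries, and their total size is at most $N/2$. The costs thus decrease geometrically. A call of size below a small constant fraction of $M$ fits, and its additive constant is charged to its parent. ∎

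To get the entropy bound, we follow [9] in choosing parameters by weighted selection on the gap sizes.

*Proof of Theorem 1.* For $t\ge1$, let $D_t$ be the least gap size such that the gaps of size $\le D_t$ have total size at least $N/2^t$. Put $\delta_t=\max\{1,D_t/2^t\}$. Let $A_t$ be the set of ranks at distance less than $\delta_t$ from a query rank, and let $A_0=\{1,\dots,N\}$. These sets decrease and contain all query ranks. If $\delta_t>1$, then counting separately the gaps smaller than $D_t$ gives
$$|A_t|\le N/2^t+3\delta_t(N+1)/D_t=O(N/2^t).$$
Moreover, $A_t$ consists of at most $N/\delta_t\le2^tN/D_t$ intervals.

Round $t$ starts with the $O(N/2^t)$ elements whose ranks lie in $A_{t-1}$. In particular, $q=O(N/2^t)$. We compute $D_t$ by Lemma 7. If $\delta_t>1$, we select the endpoints of the intervals of $A_t$ by Lemma 14 and filter. Their ranks within $A_{t-1}$ are found by scanning the query ranks. If $\delta_t=1$, we select the $q\le 2^tN/D_t$ query ranks themselves and stop.

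Round $t$ costs $O(1+(N/2^t)\,\sigma(2^tN/D_t))$ I/Os. The additive constants are absorbed while $N/2^t=\Omega(M)$, and all later rounds together fit. Now lay out the gaps by increasing size along $[0,N+1]$. Every point of $(N/2^{t+1},N/2^t]$ lies in a gap of size at most $D_t$, so
$$\sum_{t\ge1}\frac N{2^t}\lg^+\frac N{MD_t}\le2\mathcal B_M .$$
Together with $\sum_t tN/2^t=O(N)$, this proves the I/O bound. The same inequality with $M=1$ proves the time bound. ∎

## 6 Lower bound

For every algorithm, $Q(M,B)$ is nonincreasing in $M$. In addition,
$$N\le Q(M,1)\le B\cdot Q(M,B),\tag{3}$$
because every element is compared and a block transfer can be simulated by $B$ single transfers. Both facts hold for each individual run. The following lemma extends the inequality of Brodal and Fagerberg [7].

**Lemma 15.** *There is a constant $\gamma$ such that, for every algorithm, every cache and every real $y\ge1$,*
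$$\mathcal B_M\le\gamma\bigl(y\,Q(M,1)+2^{-y}M\,Q(M,B)\bigr).$$

*Proof.* We may assume $N>M$ and, by linearity, fix the random bits. Call a gap and its elements *small* if $\Delta_i<N/M$. Let $N'$ be the number of small elements. A decoder is told the input positions and ranks of all other elements. We send it a prefix-free message from which it can simulate the run. By Lemma 8 it then knows the gaps of the small elements.

These gaps are uniformly distributed over a multinomial number of possibilities. Their entropy is at least
$$\sum_{i\text{ small}}\Delta_i\lg\frac N{\Delta_i}-N'\lg\frac N{N'}-O(N)\ \ge\ \mathcal B_M+N'\lg M-O(N).$$
The term $O(N)$ also covers the fact that the last gap has only $\Delta_{q+1}-1$ elements.

The message starts with the rank of each small element within its input block. This takes at most $N'\lg M$ bits.

Let the run cost $t_1$ I/Os on $(M,1)$ and $t_2$ on $(M,B)$. Divide it greedily into *epochs* that touch at most $3M$ locations each. Every epoch but the last touches at least $2M$ locations. So there are $E\le t_1/M+1\le2t_1/M$ epochs. If epoch $e$ touches $d_e$ blocks, then by (3)
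$$\sum_e d_e\le t_2+EM/B\le3t_2 .$$

At the start of each epoch, the decoder will know which input element is in each location, and the sorted order within every block. For an epoch with $d$ blocks, number the blocks in the order of first access. We send $d$ and three items:

1. the set of touched locations, as a subset of $[d]\times[B]$;
2. the block numbers of the elements initially in these locations, listed in sorted order of the elements;
3. for each block, how the final contents of its touched locations interleave with the contents of its untouched locations.

Items 1 and 2 tell the decoder the relative rank of each touched element as soon as its block is accessed. It recognizes copies of one element by itself. So it can simulate the epoch, and item 3 restores its knowledge of the blocks.

Items 1 and 3 are subsets of size at most $3M$ of a set of size at most $3dM$. Each takes $O(M\lg(2d))$ bits, and so does item 2. Since $\lg(2d)\le1+y+2^{-y}d$, all epochs together take $O(yt_1+2^{-y}Mt_2)$ bits. The expected message length is at least the entropy, and the term $O(N)$ is absorbed by (3). ∎

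*Proof of Theorem 2.* Consider only memory sizes $M\le2^{H/2}$. For these, $\mathcal B_M\ge\mathcal B-(N+1)\lg M\ge\mathcal B/4$. Define
$$y(M)=\frac{\mathcal B}{8\gamma\,Q(M,1)},$$
which is nondecreasing. Lemma 15 with $B=1$ and $y=\lg M$ shows that $y(M)\le\lg M$. If $y(M)\ge1$, then Lemma 15 with $y=y(M)$ shows that
$$Q(M,B)\ge\frac{\mathcal B\,2^{y(M)}}{8\gamma M}\quad\text{for all }B.\tag{4}$$

Let
$$k(M)=\max\Bigl\{2,\ \max_{M\le M'\le 2^{H/2}}2^{y(M')}\frac M{M'}\Bigr\},$$
and keep $k$ constant beyond this range. Then $2\le k(M)\le M$, and $k(M)/M$ is nonincreasing. Since $y$ is nondecreasing, so is $k$. Thus $\beta(M)=M/k(M)$ is a profile.

If $B\le\beta(M)$, then (3) and $y(M)\le\lg k(M)$ give $Q(M,B)\ge\mathcal B/(8\gamma B\lg k(M))$.

If $B>\beta(M)$, then $k(M)>2$. So $\beta(M)=M'/2^{y(M')}$ for some $M'\ge M$ with $y(M')>1$. By (4), $Q(M,B)\ge Q(M',B)\ge\mathcal B/(8\gamma\beta(M))$.

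Both bounds are $\Omega(\mathrm{Cost}_\beta(M,B))$, because $\lg k(M)\le H$ implies $N\le\mathcal B/\lg k(M)$. ∎

*Proof of Corollary 3.* For the upper bound, use Theorem 1 with $k(M')=\min\{M',M/B\}$. For the lower bound, use (3) and Lemma 15 with $y=\lg(M/B)$. ∎

*Proof of Corollary 4.* Suppose the condition holds, without loss of generality with $\varepsilon\le1$. Then
$$k(M)=\max\Bigl\{2,\ \sup_{(M_1,B_1)\in\mathcal C}(M_1/B_1)^\varepsilon\min\{1,M/M_1\}\Bigr\}$$
defines a profile with $(M/B)^\varepsilon\le k(M)\le M/B$ for all $(M,B)\in\mathcal C$. By Theorem 1 and Corollary 3, its algorithm is optimal on $\mathcal C$.

Conversely, suppose a sorting algorithm is optimal on $\mathcal C$. Given two caches in $\mathcal C$, put $M=\max\{M_1,M_2\}$ and take the profile of Theorem 2 for $N=M^2$. Optimality on the first cache gives $\lg k(M_1)=\Omega(\lg(M_1/B_1))$. Optimality on the second gives $k(M_2)/\lg k(M_2)=O(M_2/B_2)$. Therefore
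$$(M_1/B_1)^{\Omega(1)}\le k(M_1)\le k(M)\le k(M_2)\,M/M_2\le(M/B_2)^{O(1)},$$
with constants that do not depend on the two caches. ∎

*Proof of Corollary 5.* If $H=O(1)$, take $k=2$. So let $H$ be large, and take $k(M)=\min\{M,\sqrt H\}$. If $B>\beta(M)$, then $k(M)>M/B$, and the ratio is $O(B/\beta(M))=O(\sqrt H)$. If $B\le\beta(M)$ and $k(M)=M$, then $B=1$ and the ratio is $O(1)$. In the remaining case, $\mathrm{Cost}_\beta\le\frac NB(1+2H/\lg H)$.

For the lower bound, let $M$ be the largest power of two that is at most $2^{H/2}$. Then $\mathrm{Opt}(M,1)=O(N)$ and $\mathrm{Opt}(M,M/c_0)=O(\mathcal B/M)$. For an algorithm with ratio $\alpha$, Lemma 15 gives $H=O(\alpha y+\alpha2^{-y}H)$. Choosing $y=\lg\alpha+O(1)$ yields $H=O(\alpha\lg(2\alpha))$. ∎

## 7 Online multiple selection

Now each query must be answered before the next one is revealed. The quantities $\mathcal B$ and $\mathrm{Opt}$ refer to the set of all ranks asked. We take $N$ to be a power of two; padding changes $\mathcal B$ by $O(N)$. Let $g\ge2$ be an integer.

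The algorithm refines a partition of the input in stages whose depths grow geometrically. A similar doubly logarithmic term occurs in the upper bound for output-sensitive convex hulls in [1].

**Lemma 16.** *On tall caches, a deterministic cache-oblivious algorithm answers any $q$ queries online with $O\bigl((g+\log_g\lg\min\{M,N\})\,\mathrm{Opt}(M,B)+q\lg\lg N\bigr)$ I/Os.*

*Proof.* On a tall cache, $\mathrm{Opt}=\Theta(1+(N+\mathcal B/\lg M)/B)$. We use Theorem 1 with $k(M)=\max\{2,M^{\varepsilon/(1+\varepsilon)}\}$.

We can split $N'$ elements by rank into $K$ equal parts with $O(1+\frac{N'}B(1+\log_MK))$ I/Os. If $N'<K^d$, we sort. Otherwise we select the pivots and apply Lemma 9. Either this fits, or $N'=\Omega(B^{1+\varepsilon})$ and so $K=O(N'/B)$.

Let $e_0=0$ and $e_j=\min\{g^j,\lg N\}$ for $j\ge1$. The nodes of level $j$ are the aligned rank intervals of length $N/2^{e_j}$. A query walks down the $O(\lg\lg N)$ levels. When it reaches a node for the first time, as recorded by a flag, it splits the subarray of that node into those of the children.

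The visited nodes of level $j$ contain at most $\sum_i\min\{\Delta_i,2N/2^{e_j}\}$ elements, and each of these costs $O((1+e_{j+1}/\lg M)/B)$. Fix a gap and let $\eta=1+\lg(N/\Delta_i)$. There are $O(1+\log_g\eta)$ levels with $e_j\le\eta$, and their values $e_{j+1}$ sum to $O(g\eta)$. In deeper levels, the share $\Delta_i2^{\eta-e_j}$ of the gap decreases geometrically. So the gap contributes
$$O\Bigl(\frac{\Delta_i}B\Bigl(1+\log_g\eta+\frac{g\eta}{\lg M}\Bigr)\Bigr).$$
Finally, $\eta\le1+\lg N$ and $\log_g\eta\le\log_g\lg M+\eta/\lg M$. ∎

The trade-off is necessary because efficiency on a small cache forbids working far ahead of the queries. The algorithm must then return to the input repeatedly, even on a large cache.

**Lemma 17.** *Let $M_0$ be a constant and $M\le N^{1/4}$. Suppose an online algorithm has $Q(M_0,1)\le g(N+\mathcal B)$ on all sequences of at most $M$ queries. Then one such sequence has $Q(M,B)=\Omega(\frac NB\log_g\lg M)$ and $\mathcal B_M\le\lg N$.*

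*Proof.* Let $e_j=(ag)^j$ for a large integer constant $a$. If $e_1>\lg M$, the single query $N$ suffices. Otherwise, for each $j\ge1$ with $e_j\le\lg M$, *phase* $j$ asks all multiples of $N/2^{e_j}$ not asked before. All gaps but the last have size at least $N/M$, so $\mathcal B_M\le\lg N$.

Label each element by its gap after phase $j$. These labels have entropy at least $Ne_j-O(N)$. Let $U$ consist of the elements compared in phase $j$ and the at most $M$ answers given so far.

The labels are determined by the comparisons before phase $j$, the set $U$, and the labels on $U$. To see this, let $x\notin U$. By Lemma 8, a chain of comparisons leads from $x$ up to the answer at the top of its gap. Up to its first element in $U$, this chain uses only earlier comparisons, and that element has the label of $x$. So the label of $x$ is the least label among the elements of $U$ that were already known to exceed $x$.

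Given the random bits, the earlier comparisons can be encoded in $O(gNe_{j-1})$ expected bits. For this, divide the earlier run into epochs for the cache $(M_0,1)$ as in Lemma 15, and send the order of the $O(1)$ elements of each epoch. The set $U$ takes $N$ bits. Hence
$$Ne_j-O(N)\le O(gNe_{j-1})+N+e_j\,\mathbb E|U| .$$
For large $a$, this gives $\mathbb E|U|\ge3N/4$. At most $M$ elements are cached when the phase starts. So the phase costs at least $(3N/4-2M)/B\ge N/(2B)$ expected I/Os. There are $\lfloor\log_{ag}\lg M\rfloor$ phases. ∎

*Proof of Theorem 6.* For the upper bound, use Lemma 16 with $g=2+\lfloor\sqrt{\lg\lg N}\rfloor$. For the lower bound, let $M=\Theta(N^{1/4})$ and $B=1$, so that the allowance for $M$ queries is $O(N)$. An algorithm with ratio $\alpha$ satisfies the hypothesis of Lemma 17 with $M_0=c_0$ and $g=O(\alpha)$. The resulting sequence has $\mathrm{Opt}(M,1)=O(N)$ by Corollary 3. Hence $\alpha\lg(2\alpha)=\Omega(\lg\lg N)$. ∎

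## 8 Conclusion

For $N\ge M^2$, the best possible I/O costs of cache-oblivious comparison sorting are described by one monotone function, the guessed block size $\beta(M)$. Every such function is realized deterministically and in optimal time. The same description holds for multiple selection with $H\ge2\lg M$.

For larger memories, Theorem 1 and Lemma 15 remain valid, but we do not have a full description of the simultaneously achievable costs. The constants in squeezesort were chosen for a short proof and are far from practical. It would also be interesting to find the corresponding characterization for matrix transposition and priority queues, and for online multiple selection without a tall cache.
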